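\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\A{{\cal A}}
\def\ii{{\rm i}}
\def\Re{\mathop{\rm Re}}
\def\sgn{\mathop{\rm sgn}}
\def\proof{\medskip\noindent P{\sc roof.}\hskip 10pt}
\def\endproof{\hfill$\square$\bigskip}

\title{Islands near a rational rotation number:\\ a scaling limit for piecewise rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the limiting area of the periodic islands of a piecewise rotation as its angle approaches a rational multiple of $2\pi$. If $\delta$ is the departure from that angle, all islands of period $o(|\delta|^{-7/6})$ are accounted for. The result holds, from both sides, at every rational rotation number in $(0,1/2)$ for the invertible rotations of two half-planes, and at $1/6$, $1/4$ and $1/3$ for the torus map of Lowenstein and Vivaldi. The limit is a series, whose first term at $1/4$ is the area found by those authors. There we show that infinitely many terms are positive, and that their sum exceeds one half of the area outside the main island. We also exhibit a set, of area bounded below, which contains no periods shorter than a constant times $\delta^{-2}$.
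\end{abstract}

\section{Introduction}

We consider the map of the square $[0,1)^2$
\begin{equation}\label{eq:F}
F(x,y)=(\lambda x-y+\iota,\,x),\qquad \iota=-\lfloor\lambda x-y\rfloor,\qquad \lambda=2\cos(2\pi\rho).
\end{equation}
In suitable linear coordinates it is a piecewise rotation by the angle $2\pi\rho$. The values of $\iota$ along the forward orbit of a point form its {\it code}. The {\it period\/} of a point will always mean the least period of its code. The points sharing a periodic code form an {\it island}.

As $\lambda\to0$, one island tends to the disc inscribed in the square, while the four corners, of total area $1-\pi/4$, are cut into ever smaller cells. Lowenstein and Vivaldi \cite{LV} constructed a return map $L$ which records successive passages through the corners. They proved, with computer assistance, that the area of the islands generated by its regular fixed points tends to $0.0783\ldots$ as $\lambda\to0^+$, which is about $36\%$ of the corners. They did not treat the other cycles of $L$, and they discussed the limits $\lambda\to0^-$ and $\rho\to1/6,1/3$ only informally. Their motivation was Ashwin's conjecture \cite{Ashwin} that for irrational $\rho$ the complement of the islands has positive area. We know of no later improvement of their theorem.

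We shall treat cycles of every length, in a more general setting. Fix a reduced fraction $\rho_0=p/q\in(0,1/2)$, and write
$$
\alpha_0=2\pi\rho_0,\quad \alpha=\alpha_0+\delta,\quad \lambda_0=2\cos\alpha_0,\quad\lambda=2\cos\alpha,\quad \varepsilon=\lambda-\lambda_0 .
$$
For a fixed real number $c$, define a map of the plane by
\begin{equation}\label{eq:T}
T(x,y)=\Bigl(\lambda x-y+\frac{\varepsilon}{2}(c-\sgn x),\;x\Bigr),\qquad \sgn0=1,
\end{equation}
and code its orbits by the sign of $x$. These are the invertible rotations of two half-planes (see \cite{GQ}); the factor $\varepsilon$ only sets the scale. As $\delta\to0$, the main islands of $T$ form a necklace around the origin, enclosing a region $\Sigma$. If $c=1$ and $\rho_0\in\{1/6,1/4,1/3\}$, then near $\Sigma$ the map $T$ is a lift of $F$, and $\Sigma$ is a lift of the complement of the main islands of $F$. The {\it order\/} of a periodic point is the number of corners of $\Sigma$ that it traverses in one period, in a rotating frame. Precise definitions are given in section \ref{s:prelim}.

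\bigskip\noindent{\bf Theorem A.} {\sl Let $\rho_0\in(0,1/2)$ be any rational number, and $c$ any real number. Let $P=P(\delta)$ satisfy $|\delta|P\to\infty$ and $|\delta|^{7/6}P\to0$. As $\delta\to0$ from either side, the area of the set of points of $\Sigma$ with period at most $P$ under $T$ converges to
$$
\A=\sum_{j\ge1}A_j ,
$$
where $A_j$, given by (\ref{eq:Aj}), is the limiting contribution of the points of order $j$. We have $0<\A<|\Sigma|$. Moreover, there is $c_0>0$ such that, for all small $\delta\ne0$, a subset of $\Sigma$ of area $c_0$ contains no point of period less than $c_0\delta^{-2}$.

The same statements hold for the torus map $F$ at $\rho_0=1/6$, $1/4$ and $1/3$.}

\bigskip\noindent{\bf Theorem B.} {\sl For the map $F$ as $\lambda\to0^\pm$, the term $A_1$ is the constant of Lowenstein and Vivaldi, $A_j>0$ for every $j\equiv2\pmod 4$, and
$$
\A>0.109>\tfrac12\left(1-\tfrac{\pi}{4}\right).
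$$}

Theorem A combines theorems \ref{t:area} and \ref{t:drift} with lemma \ref{l:two}. The proof rests on an exact interpolation of the orbits of $T$ by circular arcs, which shows that the return map is locally close to an explicit sawtooth map of the torus.

Sawtooth normal forms, and their use in producing stable periodic and accelerating orbits, appear in the work of De Simoi and Dolgopyat on Fermi--Ulam models \cite{DD}, and we borrow that strategy. For the two half-plane maps, Goetz and Quas \cite{GQ} constructed periodic orbits that shadow rational rotations. Cheung, Goetz and Quas \cite{CGQ} showed that, for the symmetric map with a fixed irrational angle, the islands of these orbits have density $3\log2-\pi^2/8$ at infinity. The limit $\rho\to1/4$ for discretised rotations was studied by Reeve-Black and Vivaldi \cite{RV}.

Two natural problems remain unsolved here. We have no upper bound for the area of the islands of arbitrarily long period, so we do not settle Ashwin's conjecture. Also, on the torus, as opposed to the plane, our method requires $\lambda_0$ to be an integer.

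The limiting map is defined in section \ref{s:prelim}, and derived in section \ref{s:return}. Theorems A and B are proved in sections \ref{s:periodic} and \ref{s:quant}, respectively. In section \ref{s:ext} we consider the remaining integer values $\lambda_0=\pm2$, and prove that the area of the islands also stays positive as $\rho\to1/2$.

\section{Preliminaries}\label{s:prelim}

We write orbits of $T$ as $(x_t,x_{t-1})$, and put $\sigma_t=\sgn x_t$. We denote area in the $(x,y)$-plane by $|\cdot|$, and let $[x]=\lfloor x+1/2\rfloor$ and $\|x\|=|x-[x]|$. Let
$$
\omega=e^{\ii\alpha_0},\qquad N={\rm lcm}(2,q),\qquad \nu=2q/N,\qquad a=2/N=\nu/q .
$$
Thus $\nu=1$ for odd $q$, and $\nu=2$ for even $q$. The {\bf order} of a point of period $P$ is $\nu^{-1}\#\{0\le t<P:\sigma_{t+q}\ne\sigma_t\}$.

\subsection{The corners}\label{s:corners}

Introduce the complex coordinate $z$ by $x=\Re z$, $y=\Re(\omega^{-1}z)$. At $\delta=0$ the map $T$ is multiplication by $\omega$. The lines $\Re(\omega^rz)=0$ divide the plane into $N$ equal sectors, and each line corresponds to $\nu$ residue classes $r$ modulo $q$. Inscribe a disc of radius $a$ in each sector. The open part of the sector between the origin and the disc is a {\bf corner}, and $\Sigma$ is the union of the $N$ corners. On $\Sigma$ we have $|z|\le a\cot(\pi/N)<2/\pi$.

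A circle concentric with one of the discs, of radius $a\sec\eta$, meets the corner in an arc of angle
$$
\Theta(\tau)=\pi-\frac{2\pi}{N}-2\eta,\qquad \tau=\tan\eta\in(0,\tau_*),\qquad \tau_*=\cot\frac\pi N .
$$
The ends of this arc are at distance $a\tau$ from the points where the disc touches the sides. The area of $\Sigma$ is therefore distributed in $\tau$ with density
$$
w(\tau)=\frac{4\sin\alpha_0}{N}\,\tau\,\Theta(\tau).
$$

Suppose that $c=1$ and $\lambda_0\in\{0,\pm1\}$. The lines $\Re(\omega^rz)\in\Z$ cut the torus into one square or two equilateral triangles, of inradius $a$. Up to a null set, $\Sigma$ projects bijectively onto the complement of their inscribed discs. Let $n_t=(1-\sigma_t)/2$. As long as $|x_t|<1$, the numbers $x_t+n_t\in[0,1)$ form an orbit of $F$, with code
\begin{equation}\label{eq:codes}
\iota_t=n_{t+1}-\lambda_0n_t+n_{t-1}.
\end{equation}
We define the order of a periodic point of $F$ by means of this lift.

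\subsection{The limiting map}

For $\tau=\tan\eta\in(0,\tau_*)$, let
$$
\chi=\pi-2\eta,\qquad k=2-2\cos\chi=\frac4{1+\tau^2},\qquad B=c\cot\frac{\alpha_0}2 .
$$
The {\bf model} with parameter $\tau$ is the recursion
\begin{equation}\label{eq:model}
\phi_{n+1}-2\phi_n+\phi_{n-1}=-k\,(\phi_n-m_n),
\end{equation}
where
\begin{equation}\label{eq:m}
\begin{array}{lll}
m_n=[\phi_n+(-1)^nb],& b=\dfrac{B}{2\tau}&\mbox{if $q$ is odd},\\[10pt]
m_n=\frac12\bigl([\phi_n+b]+[\phi_n-b]\bigr),\quad& b=\dfrac{B}{4\tau}-\dfrac14\quad&\mbox{if $q$ is even}.
\end{array}
\end{equation}
Adding an integer arithmetic progression to a solution gives another solution. So each step defines an area-preserving map of the torus $\R^2/\Z^2$, whose linear part is conjugate to a rotation by $\chi$.

The sequence $(m_n)_{n\ge1}$ is the code of the solution. Its {\bf period} is the least $j\ge1$ such that $m_{n+j}-m_n$ is an integer independent of $n$; when $q$ is odd we require $j$ to be even. Let $a_j(\tau)$ be the area of the set of $(\phi_0,\phi_1)\in[0,1)^2$ of period $j$. We define
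\begin{equation}\label{eq:Aj}
A_j=\int_0^{\tau_*}w(\tau)\,a_j(\tau)\,d\tau .
\end{equation}
The symmetry $\phi\mapsto-\phi$ shows that $a_j$ is unchanged if $b$ is replaced by $-b$.

In terms of $u_n=\phi_n-m_n$, equation (\ref{eq:model}) reads
\begin{equation}\label{eq:u}
u_{n+1}+(k-2)u_n+u_{n-1}=-\Delta^2m_n,\qquad \Delta^2m_n=m_{n+1}-2m_n+m_{n-1}.
\end{equation}
For even $q$, formula (\ref{eq:m}) is a step function, which takes the value $m\in\frac12\Z$ on an interval centred at $m$. These {\bf steps} are alternately short and long, with lengths $d$ and $1-d$, where $d=\|2b\|$.

\section{Return map}\label{s:return}

\subsection{An exact interpolation}

For small $\delta\ne0$, put
$$
\kappa=\frac{\varepsilon c}{2(2-\lambda)},\qquad h=\frac{-\varepsilon}{4\sin\alpha\,\sin(q\delta/2)}=\frac1q+O(\delta).
$$
Given an orbit of $T$ and a real number $s$, define
$$
W(s)=\Z\cap(s-q/2,\,s+q/2],\qquad C(s)=h\sum_{t\in W(s)}\sigma_t\,\omega^{-t}.
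$$
The function $C$ jumps at $s=t-q/2$ precisely when $\sigma_t\ne\sigma_{t-q}$. We call such an $s$ a {\bf switching time} of the class of $t$ modulo $q$.

\begin{lemma}\label{l:path}
There is a continuous path $z(s)$ such that $\dot z=\ii\delta\,(z-C(s))$ away from the switching times, and
\begin{equation}\label{eq:xz}
x_t=\kappa+\Re\bigl(\omega^tz(t)\bigr)+\sum_{|j|<q/2}e_j\,\sigma_{t+j}\qquad(t\in\Z).
\end{equation}
The coefficients do not depend on the orbit, and satisfy $e_j=e_{-j}=O(\delta)$ and $e_0=O(\delta^2)$.
\end{lemma}

\proof Let $g$ be the $q$-periodic sequence with $g_j=\cos(\alpha j-q\delta/2)$ for $0\le j\le q$. It is even, and $h(g_{j+1}-\lambda g_j+g_{j-1})$ equals $-\varepsilon/2$ if $q$ divides $j$, and $0$ otherwise. If $W$ is a set of $q$ consecutive integers, the sequence
$$
x_t-\kappa-h\sum_{r\in W}\sigma_rg_{t-r}
$$
therefore satisfies the homogeneous recursion at every $t\in W$. Hence it equals $\Re(Z_We^{\ii\alpha t})$ on $W$ and at the two adjacent integers, for some complex number $Z_W$.

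Compare $W=\{r-q,\ldots,r-1\}$ with $W'=W+1$. Both representations hold for $r-q\le t\le r$, where $g_{t-r}=\cos(\alpha(t-r)+q\delta/2)$. Thus
$$
Z_{W'}-Z_W=-h(\sigma_r-\sigma_{r-q})\,\omega^{-r}e^{-\ii\delta(r-q/2)}.
$$
It follows that $z(s)=Z_{W(s)}e^{\ii\delta s}+C(s)$ is continuous. It satisfies the differential equation, and (\ref{eq:xz}) holds with $e_j=h(g_j-\cos\alpha_0j)$. (For even $q$, this expression vanishes at $j=q/2$.)
\endproof

Suppose that the signs $\sigma_t$, $t\in W(s)$, are those of $\Re(\omega^tz)$ on some sector, and let $r$ be a class corresponding to one of its sides. Evaluating the signs at a point of that side gives
\begin{equation}\label{eq:odd}
\sigma_{r+j}=-\sigma_{r-j}\qquad(0<|j|<q/2),
\end{equation}
with indices read modulo $q$. Therefore $\Re(\omega^rC)=\nu h\sigma_r$. So $C$ is the point of the sector at distance $a_\delta=\nu h=a+O(\delta)$ from both sides, which we call its {\bf centre}. For arcs about this centre, we define $\tau$ using $a_\delta$ in place of $a$.

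\subsection{Crossing a side}

Let the initial point $(x_0,x_{-1})$ lie in a fixed compact subset of a corner. For small $\delta$ the signs $\sigma_t$, $|t|\le q$, are those of the sector, and $z(0)$ is an affine function of the initial point, within $O(\delta)$ of the identity. The path starts along an arc, with parameter $\tau_1$. Let $s_0<0<s_1$ be the times at which this circular motion, if continued, would meet the two sides.

We shall see that the path goes on from corner to corner, clockwise around the origin if $\delta>0$, and anticlockwise otherwise. Let $\tau_n$ be the parameter of its arc in the $n$th corner, and $s_n$ the time at which that arc, if continued, would reach the exit side.

The {\bf old sign} of a class corresponding to this side is its sign in the $n$th corner. If $r$ is such a class, with old sign $\bar\sigma$, then $\bar\sigma\omega^{-r}$ is the unit normal pointing into that corner. Choose an integer $\ell$ with
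\begin{equation}\label{eq:ell}
(-1)^q\omega^\ell=e^{2\pi\ii\sgn(\delta)/N}.
\end{equation}
Successive normals differ by the inverse of this factor, so there is a progression $r_n=r_0+n\ell$ with the following property. For even $q$, the $n$th side corresponds to the classes $r_n$ and $r_n+q/2$, with old signs $\sgn\varepsilon$ and $-\sgn\varepsilon$. For odd $q$, it corresponds to $r_n$, with old sign $\pm(-1)^n\sgn\varepsilon$. The lower sign only replaces $b$ by $-b$ below, which does not affect any of our conclusions, so we take the upper one. Define the {\bf phase} $\phi_n$ by
$$
s_n=r_n+q\Bigl(\phi_n+\frac1{2\nu}\Bigr).
$$

\begin{theorem}\label{t:return}
Fix a compact interval $I\subset(0,\tau_*)$. For small $\delta$, and as long as $\tau_n\in I$, the path passes from the $n$th corner to the next, and the following hold uniformly in $n$.

There are exactly $\nu$ switching times during the passage, all within $O(1)$ of $s_n$. They are
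\begin{equation}\label{eq:switch}
\begin{array}{ll}
r_n+q/2+q\,[\phi_n+(-1)^nb]&\mbox{if $q$ is odd},\\[3pt]
r_n+q/2+q\,[\phi_n+b]\quad\mbox{and}\quad r_n+q\,[\phi_n-b]\quad&\mbox{if $q$ is even},
\end{array}
\end{equation}
where $b=b(\tau_n)$, and an error $O(\delta)$ is allowed inside each bracket. If $m_n$ is the mean of these $\nu$ brackets, then
\begin{align}
\tau_{n+1}-\tau_n&=2q|\delta|(\phi_n-m_n)+O(\delta^2)=O(\delta),\label{eq:tau}\\
s_{n+1}-s_n&=\Theta(\tau_{n+1})/|\delta|+O(\delta),\label{eq:s}\\
\phi_{n+1}-2\phi_n+\phi_{n-1}&=-k(\tau_n)(\phi_n-m_n)+O(\delta).\label{eq:phi}
\end{align}
\end{theorem}

\proof The path has speed $O(\delta)$. By (\ref{eq:xz}) there is a constant $L_0$ such that $\sigma_t=\sgn\Re(\omega^tz(s))$ whenever $t\in W(s)$ and $|\Re(\omega^tz(s))|>L_0|\delta|$. Thus $C(s)$ remains the centre of the sector until the path comes within $L_0|\delta|$ of the exit side. Since $\tau_n\in I$, this happens at a time $s_n-O(1)$, and at a distance from the other lines that is bounded below.

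On any bounded time interval around $s_n$, only the $\nu$ classes of this side can switch. So $C(s)$ can move only perpendicularly to the side. Let $\zeta$ be the signed distance from the side, positive in the $n$th corner. Let $\xi$ be the coordinate along the side, measured from the projection of the centre towards the origin. Writing $C^\perp$ for the $\zeta$-coordinate of $C$, we have
\begin{equation}\label{eq:ode}
\dot\zeta=-|\delta|\,\xi,\qquad \dot\xi=|\delta|\,(\zeta-C^\perp(s)).
\end{equation}
Consequently, for $s-s_n=O(1)$,
$$
\xi=a_\delta\tau_n+O(\delta),\qquad \zeta=-v(s-s_n)+O(\delta^2),\qquad v=|\delta|a_\delta\tau_n .
$$
In particular, the path crosses the strip $|\zeta|\le L_0|\delta|$ in bounded time.

Let $t=s_n+O(1)$ belong to a class $r$ of this side, with old sign $\bar\sigma$. By (\ref{eq:odd}), the terms $\pm j$ in (\ref{eq:xz}) cancel, and we obtain
$$
\bar\sigma x_t=\bar\sigma\kappa-v(t-s_n)+O(\delta^2).
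$$
So the class switches exactly once, at the element of $r+q/2+q\Z$ nearest to $s_n+\bar\sigma\kappa/v+O(\delta)$. Since
$$
\frac{\kappa}{qv}=\frac{B\sgn\varepsilon}{2\nu\tau_n}+O(\delta),
$$
this gives (\ref{eq:switch}). The mean $\bar t$ of the switching times satisfies $s_n-\bar t=q(\phi_n-m_n)$.

At the switching times, $C^\perp$ goes from $a_\delta$ to $-a_\delta$ in $\nu$ equal jumps. Integrating (\ref{eq:ode}), we find that after the last jump
$$
\xi(s)=a_\delta\tau_n+|\delta|a_\delta(s+s_n-2\bar t\,)+O(\delta^2).
$$
Continue the new circular motion backwards. It meets the side at a time $s_n+O(\delta)$, with $\xi=a_\delta\tau_n+2|\delta|a_\delta(s_n-\bar t\,)+O(\delta^2)$. This proves (\ref{eq:tau}) and (\ref{eq:s}). Equation (\ref{eq:phi}) follows by taking differences in (\ref{eq:s}), because $\Theta'=-k/2$ and $r_n$ is linear in $n$.
\endproof

The path stays within $O(\delta)$ of $\Sigma$, so $|x_t|<1$ throughout. Hence theorem \ref{t:return} also describes the orbits of $F$ when $c=1$ and $\lambda_0\in\{0,\pm1\}$.

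\section{Periodic points and total area}\label{s:periodic}

\subsection{A preliminary lemma}

The model approximates the dynamics for a finite time only, so we need to recognise periodic points from a finite part of their code. For $0<\gamma<\pi/4$, we call a pair $(\vartheta,M)$ {\bf $\gamma$-dense} if the angles $0,\vartheta,\ldots,(M-1)\vartheta$ leave no gap longer than $2\gamma$ on the circle. By the Erd\H os--Tur\'an inequality \cite[chapter 2]{KN}, for every $H\geq1$ the discrepancy of these angles is
$$
O\Bigl(\frac1H+\frac1M\sum_{l=1}^H\frac1{l\,\|l\vartheta/2\pi\|}\Bigr).
$$
Taking $H$ large in terms of $\gamma$, we obtain
\begin{equation}\label{eq:ET}
{\rm meas}\,\{\vartheta\in[0,2\pi]:(\vartheta,M)\mbox{ is not $\gamma$-dense}\}=O_\gamma(1/M).
\end{equation}

A finite word in the code of $T$ or $F$ determines a convex set $V$, consisting of the points whose code begins with that word, and an isometry $R$, which is the corresponding iterate on $V$. The same is true of a word $m_1,\ldots,m_j$ of the model, together with an integer $\mu$ (with $j$ even if $q$ is odd). In this case $R(\phi_0,\phi_1)=(\phi_j-\mu,\phi_{j+1}-\mu)$, and repeating the word means that $m_{n+j}=m_n+\mu$.

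We say that a point is {\bf $\gamma$-recurrent} for a word if, for some $M$, its code begins with $M$ repetitions of the word, and $R$ is a rotation by an angle $\vartheta$ such that $(\vartheta,M)$ is $\gamma$-dense. For $T$ we also require $|x_t|<1$ during this time.

\begin{lemma}\label{l:rec}
Consider $T$ on $\Sigma$, or $F$, or the model on $[0,1)^2$ with $\tau\in I$. The points that are $\gamma$-recurrent for some word, but whose code does not repeat that word forever, form a set of area $O(\gamma^2)$, uniformly in $\tau$ and in small $\delta$.
\end{lemma}

\proof We use coordinates in which the maps are Euclidean rotations; their distortion is uniformly bounded. Let $z$ be such a point, and $o$ the centre of $R$. The set $V$ contains the convex hull of $z,Rz,\ldots,R^{M-1}z$, hence the open disc about $o$ of radius $|z-o|\cos\gamma$. Let $D$ be the largest open disc about $o$ contained in $V$. Since $RD=D$, its points repeat the word forever. Thus $z\notin D$, and $z$ lies in an annulus around $D$ of area $|D|\tan^2\gamma$.

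The disc $D$ depends only on the infinite periodic code: $o$ is the fixed point of the rotation of the shortest repeating word, and $D$ is the largest disc about $o$ in the island. Discs with different codes are disjoint. Finally, one coordinate of the points $R^lz$ is uniformly bounded (for the model, because $\phi_n-m_n$ is). So $|z-o|$ is bounded, and all the relevant discs lie in a fixed bounded set. Summing the areas of the annuli proves the lemma.
\endproof

\subsection{Total area}

\begin{theorem}\label{t:area}
Let $|\delta|P\to\infty$ and $|\delta|^{7/6}P\to0$. The area of the set of points of $\Sigma$ with period at most $P$ tends to $\sum_jA_j$, and the area of those of order $j$ tends to $A_j$. For every $X>0$, the area of the set of points with period at most $X/|\delta|$ tends to
$$
\sum_{j\ge1}\int_{j\Theta(\tau)\le X}w(\tau)\,a_j(\tau)\,d\tau .
$$
This holds for $T$, and for $F$ when $\lambda_0\in\{0,\pm1\}$.
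\end{theorem}

\proof We first treat $T$. Fix a compact set $K\subset\Sigma$, and a compact interval $I\subset(0,\tau_*)$ containing its $\tau$-values in its interior. Constants may depend on $K$ and $I$.

\medskip\noindent{\it Step 1: coupling with the model.}
In each corner, $(|\delta|s_0,|\delta|s_1)$ are smooth coordinates, because their difference is $\Theta(\tau_1)$ and $\Theta'\ne0$. Call the preimage of an integer unit square of the $(\phi_0,\phi_1)$-plane a {\it tile}. The tiles meeting $K$ have diameter $O(\delta)$, and on each of them area is proportional to $d\phi_0\,d\phi_1$, up to a factor $1+O(\delta)$.

Choose a point $z$ uniformly in the union $U$ of these tiles. Choose a second point uniformly and independently in the same tile, and let $\tau$ be its parameter $\tau_1$. Up to an error $O(\delta)$ in total variation, the phases $(\phi_0,\phi_1)$ of $z$ are uniform modulo $\Z^2$ and independent of $\tau$. The density of $\tau$ is bounded, and its product with $|U|$ differs from $w$ by at most $|\Sigma\setminus K|+O(\delta)$ in $L^1$. Let $(\hat\phi_n)$ be the solution of the model with parameter $\tau$ and the same initial phases as $z$.

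\medskip\noindent{\it Step 2: shadowing.}
Let $n_*=o(|\delta|^{-1/3})$. By (\ref{eq:tau}) we have $\tau_n-\tau=O(n\delta)$ for $n\le n_*$. While the brackets in (\ref{eq:switch}) agree with those of the model, $\phi_n-\hat\phi_n$ satisfies the linear recursion (\ref{eq:u}) with right-hand side $O(n\delta)$. The fundamental solution $\sin(n\chi)/\sin\chi$ is bounded, so $\phi_n-\hat\phi_n=O(n^2\delta)$.

A first disagreement at step $n$ thus requires one of $\hat\phi_n\pm b$ to lie within $O(n^2\delta)$ of $\frac12+\Z$. The model preserves area, so this has probability $O(n^2\delta)$. Hence, with probability $1-O(n_*^3\delta)=1-o(1)$, all brackets agree for $n\le n_*$. We assume this from now on.

We take $n_*=2JM$, where $J=\lceil L_1|\delta|P\rceil$ for a large constant $L_1$, and $M=\lceil J^{1/2}|\delta|^{-1/12}\rceil$. Since $J=o(|\delta|^{-1/6})$, this choice is allowed, and $J=o(M)$.

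\medskip\noindent{\it Step 3: from $T$ to the model.}
Suppose that $z$ has period $P'\le P$. Its switching times come in groups of bounded diameter, separated by gaps comparable to $1/|\delta|$. Translation by $P'$ maps the $n$th group to the $(n+j)$th, for a fixed $j$ with $1\le j\le J$, and it preserves the old signs. So $j$ is even if $q$ is odd, and each bracket in (\ref{eq:switch}) increases by the same integer $\mu=(P'-j\ell)/q$. The code of the model therefore begins with $M$ repetitions of a word of length $j$, whose rotation angle is $j\chi$.

Fix $\gamma$. By (\ref{eq:ET}), all pairs $(j\chi,M)$ with $j\le J$ are $\gamma$-dense, except with probability $O_\gamma(J/M)=o(1)$. By lemma \ref{l:rec}, the probability that $z$ has period at most $P$ while the model solution is not periodic is $O(\gamma^2)+o(1)$. As $\gamma$ is arbitrary, this probability tends to zero.

\medskip\noindent{\it Step 4: from the model to $T$.}
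Suppose that the model solution has period $j$, with $m_{n+j}=m_n+\mu$. Discarding an event of arbitrarily small probability, we may assume that $j\le J_0$, with $J_0$ independent of $\delta$. The brackets in (\ref{eq:m}) are non-decreasing in $\phi_n$, so their mean determines them, and each increases by $\mu$ after $j$ steps. Hence the $(n+j)$th group of switching times is the translate of the $n$th by
$$
P'=j\ell+q\mu=s_{j+1}-s_1+O(1),\qquad\mbox{so that}\qquad |\delta|P'=j\Theta(\tau)+o(1).
$$
The $j$th group occurs at time $P'+s_0+O(1)$, well before $P'$. So, for any fixed $M_0$ and small $\delta$, we have $\sigma_{t+P'}=\sigma_t$ for $-1\le t\le M_0P'$. By (\ref{eq:ell}), the rotation of this word is
$$
e^{\ii\alpha P'}=\omega^{j\ell}e^{\ii\delta P'}=e^{\pm\ii j(2\pi/N+\Theta)}+o(1)=e^{\pm\ii j\chi}+o(1).
$$
Except with probability $O_\gamma(J_0/M_0)$, all pairs $(j\chi,M_0)$ with $j\le J_0$ are $\gamma/2$-dense, and then $z$ is $\gamma$-recurrent. We apply lemma \ref{l:rec}, taking $\gamma$ small and then $M_0$ large. Outside an event of arbitrarily small probability, the code of $z$ is $P'$-periodic.

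A shorter period of $z$ would give, as in step 3, a shorter period of the model solution. So $z$ has period $P'$ and order $j$. Also $P'\le P$ for small $\delta$.

\medskip
We have shown that, with probability $1-o(1)$, the point $z$ has period at most $P$ if and only if the model solution is periodic. In that case the order of $z$ is the period $j$ of the solution, and the period of $z$ is $(j\Theta(\tau)+o(1))/|\delta|$. All the assertions for $T$ follow from step 1, on letting $K$ exhaust $\Sigma$.

For $F$ we only have to compare the two codes during the first $n_*$ passages. If $\sigma$ repeats, then so does $\iota$, by (\ref{eq:codes}), and in step 4 we apply lemma \ref{l:rec} to $F$. Conversely, if $\iota$ has period $P'\le P$, then $n_{t+P'}-n_t$ solves the homogeneous recursion with parameter $\lambda_0$, and so it is $q$-periodic. A non-zero value would force $n_t$ to be constant on a residue class, whereas every class switches within $N$ passages. Thus $\sigma$ repeats with period $P'$, as needed in step 3.
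\endproof

\subsection{Positivity and transport}

Suppose that $-\Delta^2m_n=f+(-1)^ng$ for some constants $f,g$. Then (\ref{eq:u}) has the solution
\begin{equation}\label{eq:two}
u_n(\tau)=\frac fk-\frac{(-1)^ng}{4-k}.
\end{equation}
We call it {\bf admissible} if $\phi_n=m_n+u_n$ satisfies (\ref{eq:m}) and avoids the discontinuities of the brackets. This is an open condition on $\tau$, and the code is then shared by an ellipse of initial conditions.

\begin{lemma}\label{l:two}
For every $\rho_0$ and $c$, there is a value of $\tau$ with an admissible solution for which $f=0$, and a value of $\tau$ with one for which $f\ne0$. In particular, $\A>0$.
\end{lemma}

\proof Let $q$ be even, and take $g=0$. A constant sequence at the centre of a long step is admissible, with $f=0$. For $f=1$ we may use only long steps, and admissibility means that $2/k<1-d$. For $f=1/2$ it suffices that $1/k<d$. One of these two inequalities holds whenever $k>3$.

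Let $q$ be odd, so that $\tau_*>1$. By symmetry we may assume that $B\ge0$. We need $f\pm g\in\Z$ and
$$
\frac{|f|}{4\cos^2\eta}+\frac{|B\sin2\eta-g|}{4\sin^2\eta}<\frac12 .
$$
The following choices work, with $\eta\le\pi/4$ in every case:
$$
\begin{array}{c|cc|ccc}
&B\ge1&B<1&B\ge\frac12&0<B<\frac12&B=0\\[2pt] \hline
(f,g)&(0,1)&(0,0)&(\frac12,\frac12)&(\frac12,\frac12)&(1,0)\\[2pt]
\sin2\eta&1/B&1&1/(2B)&1&1/2
\end{array}
$$
The codes with $f=0$ are periodic, so $A_1+A_2>0$.
\endproof

The solutions with $f\ne0$ are accelerator modes of the model. They carry points across the corners on a longer time scale.

\begin{theorem}\label{t:drift}
There is $c_0>0$ such that, for all small $\delta\ne0$, a subset of $\Sigma$ of area at least $c_0$ contains no point of period less than $c_0\delta^{-2}$. This holds for $T$, and for $F$ when $\lambda_0\in\{0,\pm1\}$. In particular, $\A\le|\Sigma|-c_0$.
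\end{theorem}

\proof Take an admissible solution with $f\ne0$, with parameter $\bar\tau$ and code $(m_n)$. For an orbit of $T$, put $y_n=\phi_n-m_n-u_n(\tau_n)$, where $\tau_0=\tau_1$. There is $\gamma>0$ such that, if $|y_n|<\gamma$ and $|\tau_n-\bar\tau|<\gamma$, then the $n$th symbol in theorem \ref{t:return} is the prescribed $m_n$. While this holds, (\ref{eq:tau}) and (\ref{eq:phi}) give
$$
y_{n+1}+(k(\tau_n)-2)y_n+y_{n-1}=O(\delta).
$$
The uniformly positive definite form $y_n^2+(k(\tau_n)-2)y_ny_{n-1}+y_{n-1}^2$ then changes by $O(\delta)$ at each step, and so does $\tau_n$. If $|y_0|$, $|y_1|$ and $|\tau_1-\bar\tau|$ are less than a small constant, the orbit therefore follows the prescribed code for $n\le c_1/|\delta|$, with $c_1>0$ fixed.

We may add any integer arithmetic progression to $(m_n)$. So these initial conditions fill a fixed proportion of each tile near the middle of an arc $\tau=\bar\tau$, and their area is bounded below.

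Suppose that one of them has period less than $c_0\delta^{-2}$, with $c_0$ small. As in the proof of theorem \ref{t:area}, there is $j$ with $1\le j\le c_1/(4|\delta|)$ such that $m_{n+j}-m_n$ is constant for $n+j\le c_1/|\delta|$. But this difference changes by $-2fj\ne0$ when $n$ increases by $2$, a contradiction.
\endproof

This completes the proof of theorem A.

\section{Quantitative results}\label{s:quant}

We now prove theorem B. Here $q=4$, $c=1$ and $0<\tau<1$, so that $2<k<4$ and
$$
d=\Bigl\|\frac{1-\tau}{2\tau}\Bigr\|,\qquad w(\tau)\sin\chi=4\tau^2\psi(\tau),\qquad \psi(\tau)=\frac{\pi/4-\arctan\tau}{1+\tau^2}.
$$
Suppose that a solution of the model stays at distance at least $r$ from the ends of its steps. Adding a homogeneous solution of amplitude less than $r$ does not change its code. So the code is shared by an ellipse of area $\pi r^2\sin\chi$.

\subsection{Orders one, two and six}

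A code of period $1$ or $2$ has $-\Delta^2m_n=(-1)^ng$ with $g\in\Z$. For irrational $\chi/\pi$ its island is an ellipse centred at the solution (\ref{eq:two}). Since $4-k<2$ and $|u_n|\le1/2$, we must have $g=0$. The centres are thus the four points of $\frac12\Z^2/\Z^2$. Two have period $1$, with $r=d/2$ and $r=(1-d)/2$. The other two have period $2$, with $r=d/2$. Therefore
\begin{equation}\label{eq:A12}
A_1=\pi\int_0^1\tau^2\bigl(d^2+(1-d)^2\bigr)\psi\,d\tau,\qquad A_2=2\pi\int_0^1(\tau d)^2\psi\,d\tau .
\end{equation}
On the interval $1/(2m+1)\le\tau\le1/(2m-1)$, the numbers $\tau d$ and $\tau(1-d)$ are $|(2m\pm1)\tau-1|/2$, in some order. Hence
$$
A_1=\frac\pi4\sum_{m\ge1}\sum_{\pm}\int_{\cot^{-1}(2m+1)}^{\cot^{-1}(2m-1)}\bigl((2m\pm1)\tan\eta-1\bigr)^2\Bigl(\frac\pi4-\eta\Bigr)d\eta .
$$
This is the series of \cite[section 5]{LV}, where it is evaluated as $A_1=0.07832\ldots$.

For period $6$, let $v_n$ be the periodic sequence $0,1,1,0,-1,-1,\ldots$, which satisfies $v_{n+1}+v_{n-1}=v_n$. Let $m_*$ be the centre of a short step. Then
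$$
m_n=m_*+\frac{v_n}2,\qquad u_n=\frac{v_n}{2(k-1)}
$$
solves (\ref{eq:u}). Its distance from the ends of its steps is $d_6/2$, where
$$
d_6=\min\{d,\,E-d\},\qquad E=\frac{k-2}{k-1}=\frac{2(1-\tau^2)}{3-\tau^2},
$$
provided that $d_6>0$. The six shifts of the code give six disjoint ellipses on the torus, so
\begin{equation}\label{eq:A6}
A_6\ge6\pi\int_{d_6>0}(\tau d_6)^2\psi\,d\tau .
\end{equation}

\subsection{Bounds for the areas}

We restrict the integrals to $[1/4,1]$. There $\psi$ is convex, since
$$
(1+\tau^2)^3\psi''=6\tau+(6\tau^2-2)(\pi/4-\arctan\tau)>0 .
$$
Let $\Lambda$ be the tent function of height $H$ on $[t_1,t_3]$, with its peak at $t_2$. Jensen's inequality gives
\begin{equation}\label{eq:tent}
\int\Lambda^2\psi\,d\tau\ge\frac{H^2(t_3-t_1)}3\,\bar\psi,\qquad \bar\psi=\psi\Bigl(\frac{t_1+2t_2+t_3}4\Bigr).
\end{equation}
On the intervals $[\frac14,\frac13]$, $[\frac13,\frac12]$, $[\frac12,1]$, the function $2\tau d$ equals $1-3\tau$, $3\tau-1$, $1-\tau$, respectively. The function $\tau E=2\tau-4\tau/(3-\tau^2)$ is concave. So $\tau d_6$ is concave on each of these intervals, and it is non-negative at their ends. Evaluating at the peaks, we obtain the following tents lying below $\tau d$ and $\tau d_6$.
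$$
\begin{array}{c|c|c|c|c}
\mbox{function}&(t_1,t_2,t_3)&H&\bar\psi\mbox{ exceeds}&\mbox{integral exceeds}\\ \hline
\tau d&(1/3,\ 1/2,\ 1)&1/4&0.1919&0.002665\\
\tau d&(1/4,\ 1/4,\ 1/3)&1/8&0.485&0.000210\\ \hline
\tau d_6&(1/2,\ 0.7,\ 1)&0.134&0.103&0.000308\\
\tau d_6&(1/3,\ 0.414,\ 1/2)&0.121&0.334&0.000271\\
\tau d_6&(1/4,\ 0.276,\ 1/3)&0.086&0.470&0.000096
\end{array}
$$
From (\ref{eq:A12})--(\ref{eq:tent}) we get $A_2>0.0180$ and $A_6>0.0127$. Thus
$$
\A\ge A_1+A_2+A_6>0.109,\qquad\mbox{whereas}\qquad \tfrac12(1-\pi/4)=0.1073\ldots .
$$

\subsection{Infinitely many orders}

The remaining assertion of theorem B uses orbits that are ordered like rational rotations. They are the analogue on the torus of the orbits studied in \cite{GQ,CGQ}.

\begin{lemma}\label{l:ordered}
Let $0\le l<n$ be coprime integers, and let $0<n\theta<\pi$. There is a sequence $(y_t)$ of least period $n$, ordered like the residues of $lt$ modulo $n$, such that
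$$
y_{t+1}-2\cos\theta\,y_t+y_{t-1}\in\Z,\qquad \max_t|y_t|=\frac12-\varrho_n,\qquad \varrho_n=\frac12\tan\frac\theta2\,\cot\frac{n\theta}2 .
$$
\end{lemma}

\proof Let $\beta=2-2\cos\theta$. Define a positive, even, $n$-periodic function $G$ on $\Z$ by
$$
G(lt)=\frac{\tan(\theta/2)\cos(\theta(t-n/2))}{\sin(n\theta/2)}\qquad(0\le t\le n).
$$
Then $G(i+l)-2\cos\theta\,G(i)+G(i-l)$ equals $\beta$ if $n$ divides $i$, and $0$ otherwise. Summing over a period shows that the values of $G$ on a period add up to $1$.

Define $X$ by $X(i)-X(i-1)=G(i)$ and $X(0)=(G(0)-1)/2=\varrho_n-1/2$. The function $Y(i)=X(i)-\lfloor i/n\rfloor$ is $n$-periodic, increases on $\{0,\ldots,n-1\}$, and satisfies $Y(-1-i)=-Y(i)$. The periodic function
$$
X(i+l)-2X(i)+X(i-l)+\beta Y(i)
$$
has zero first differences and zero mean, so it vanishes. We take $y_t=Y(lt)$.
\endproof

Let $n\ge3$ be odd. Choose $\tau=1/(2m+1)$ so small that $\theta=2\eta$ satisfies $n\theta<\pi$. Then $k-2=2\cos\theta$ and $d=0$, so the long steps have length $1$. The sequence $u_t=(-1)^ty_t$ lies in $(-1/2,1/2)$ and solves (\ref{eq:u}) with an integer right-hand side. It thus gives a solution of the model in the interior of the long steps.

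This sequence has least period $2n$ and zero mean. So $\Delta^2m_t$ has zero mean, and $m_{t+2n}-m_t$ is a constant integer. Since $2n\chi\notin2\pi\Z$, the code determines the $2n$-periodic solution $u$ uniquely, and therefore the period of the code is exactly $2n$. For the same reason, the solution persists for nearby $\tau$. Hence $A_{2n}>0$, and theorem B is proved.

\section{Extension of our results}\label{s:ext}

Lemma \ref{l:ordered} also applies to $F$ as $\rho\to1/2$. The constant obtained is the one that Cheung, Goetz and Quas \cite{CGQ} found for the density of islands at infinity in the plane.

\begin{theorem}
Let $\lambda=-2\cos\theta$. As $\theta\to0^+$, the lower limit of the area of the islands of $F$ with period at most $2\pi/\theta$ is at least $3\log2-\pi^2/8=0.845\ldots$.
\end{theorem}

\proof With the notation of lemma \ref{l:ordered}, the sequence
$$
x_t=\frac12+\frac{\beta}{2(2-\lambda)}+(-1)^ty_t
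$$
satisfies $x_{t+1}-\lambda x_t+x_{t-1}\in\Z$, and $\min\{x_t,1-x_t\}\ge\varrho_n-\theta^2$. If $\varrho_n>\theta^2$, it is an orbit of $F$, and its island contains an ellipse of area $\pi(\varrho_n-\theta^2)^2\sin\theta$.

Varying $l$ and shifting $y$, we obtain $n\varphi(n)$ distinct sequences for each $n<\pi/\theta$, where $\varphi$ is Euler's function. Their codes are distinct. Indeed, for such $n$ the homogeneous recursion has no non-zero solution of period $2n$. If $x$ and $x'$, with indices $n$ and $n'$, have the same code, this fact gives first $x'_{t+2n}=x'_t$, and then $x'=x$.

Since $\varrho_n\le1/(2n)$, the total area of the ellipses is
$$
\pi\sin\theta\sum_{n<\pi/\theta}n\varphi(n)\varrho_n^2+O(\theta).
$$
The mean value of $\varphi(n)/n$ is $6/\pi^2$, so this tends to
$$
\frac3\pi\int_0^{\pi/2}x^2\cot^2x\,dx=3\log2-\frac{\pi^2}8 .
$$
\endproof

There is no counterpart of this result at $\rho=0$. If a point other than the origin has period $P$, then the mean of $x_t$ along its orbit lies in $(0,1]$, and its product with $(2-\lambda)P$ is an integer. Hence $P\ge1/(2-\lambda)$, and as $\rho\to0$ there are no islands of period $O(1/\rho)$.

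At the other rational rotation numbers, $\lambda_0$ is not an integer. The map $F$ then slides the two sides of its discontinuity apart by an amount that does not tend to zero, and an orbit leaving a corner need not enter another one in bounded time. Our argument does not apply to the torus in that situation.

\end{document}
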